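\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\title{Truncated Kostant bases for generalized Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{pf}{{\em Proof.}}{\hfill$\square$\par\medskip}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{\baselineskip}{-\fontdimen2\font}{\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\newenvironment{xlem}{{\bf Lemma\ }\em}{\par\medskip}
\newenvironment{xthm}{{\bf Theorem\ }\em}{\par\medskip}
\newenvironment{xprop}{{\bf Proposition\ }\em}{\par\medskip}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\UU}{{\mathbf U}}
\newcommand{\BB}{{\mathbf B}}
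\newcommand{\bb}{{\mathbf b}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
Doty and Giaquinto showed that the integral Schur algebra $S_\Z(2,d)$
has a basis consisting of the Kostant monomials of degree at most $d$.
We extend this to the generalized Schur algebras, classical and
quantized, of every semisimple Lie algebra. The degree bound is
replaced by a finite system of linear inequalities, read off from
minors on the Langlands dual group. In type $A$, and for the highest
weight of tensor space in types $B$, $C$, $D$, the inequalities say
that a Minkowski sum of two Mirkovi\'c--Vilonen polytopes fits inside a
weight polytope. We show that this simpler criterion fails in general,
and that truncation by degree alone characterizes the algebras $S(n,d)$.
\end{abstract}

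\section{Introduction}
Let $\g$ be a split semisimple Lie algebra over $\Q$, and write $V(\mu)$
for its simple module of highest weight $\mu$. Let $\pi$ be a finite set
of dominant weights which is {\em saturated}: it contains every dominant
weight lying below one of its members. The image of the representation
$$
U(\g)\to \End\Bigl(\bigoplus_{\mu\in\pi}V(\mu)\Bigr)
$$
is Donkin's generalized Schur algebra $S(\pi)$ \cite{Donkin}, and the
image of Kostant's $\Z$-form is its integral form $S_\Z(\pi)$. When
$\g=\sl_n$ and $\pi$ consists of the partitions of $d$ into at most $n$
parts, these are the Schur algebras $S(n,d)$ and $S_\Z(n,d)$.

Doty and Giaquinto \cite{DG1} proved that $S(2,d)$ is obtained from
$U(\sl_2)$ by imposing the relation $H(H-1)\cdots(H-d)=0$, where
$H=(d-h)/2$. They also proved that the Kostant monomials
$$
f^{(a)}\binom{H}{b}e^{(c)}\qquad(a+b+c\le d)
$$
form a basis of $S_\Z(2,d)$, and that all others reduce to monomials of
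smaller height $a+c$. The presentation has since been carried over to
$S(n,d)$ \cite{DG2,DP} and to every $S(\pi)$ \cite{Doty,DGS1,DGS2}. The
truncated basis was carried over to $S(n,d)$ in \cite{DG2}, with weight
idempotents in place of binomials (see also \cite{RGreen}), and there is
a version for Schur superalgebras \cite{EK}. These arguments depend on
the combinatorics of tensor space. For general $\pi$ one is left with
the question: which Kostant monomials reduce to lower ones in $S(\pi)$,
and which survive as a basis?

We answer this question for every $\g$ and every $\pi$, over $\Z$ and
over $\Z[v,v^{-1}]$, with the root vectors in any convex order. To each
monomial we attach a dominant weight, given by an explicit convex
piecewise linear function of its exponents, which does not depend on
$\pi$. The monomial survives exactly when that weight belongs to $\pi$.
For $\sl_2$ the condition is $a+b+c\le d$.

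Other bases of $S_\Z(\pi)$ are known, namely the canonical basis
\cite{Lusztig,Doty} and cellular bases (see \cite{DG3}). The cellular
structure also yields a basis of monomials with a dominant idempotent in
the middle. That basis differs from the one in \cite{DG1} already in
rank $1$, and the monomials it omits need not reduce to lower ones.

The main step is a formula for the two-sided cell of an element of the
canonical basis of Lusztig's modified quantum group, in terms of its PBW
exponents. Its proof rests on the work of Lusztig \cite{Lusztig} and
Kashiwara \cite{Kashiwara} on that basis, and on the geometric lifting
of Berenstein and Zelevinsky \cite{BZ1,BZ2}. The idea that crystal
operators lift to the action of root subgroups, and highest weights to
invariant minors, belongs to the theory of geometric crystals of
Berenstein and Kazhdan \cite{BK}. A parametrization of the same
canonical basis by tropical flag manifolds appears in \cite{Lusztig2}.
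Our polytope criterion is a two-sided analogue of the criterion of
Anderson \cite{Anderson} and Kamnitzer \cite{Kamnitzer} for a canonical
basis element to survive in $V(\mu)$.

One feature of \cite{DG1} is not extended here: we have no closed formula
for the coefficients in the reduction of an omitted monomial.

\section{Statement of results}\label{A}

\subsection{}\label{Aa}
Let $\alpha_i$, $\alpha_i^\vee$, $\omega_i^\vee$ ($i\in I$) be the simple
roots, simple coroots and fundamental coweights of $\g$; the last two
are elements of the Cartan subalgebra $\h$. Let $W$ be the Weyl group.
Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ for its longest
element, and set
$$
w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k},\qquad
\gamma_k=w_k\omega_{i_k}^\vee .
$$
The $\beta_k$ are the positive roots. For $a\in\N^N$ put
$|a|=\sum a_k\beta_k$ and
$$
e_a=e_{\beta_1}^{(a_1)}\cdots e_{\beta_N}^{(a_N)},\qquad
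f_a=f_{\beta_N}^{(a_N)}\cdots f_{\beta_1}^{(a_1)},
$$
where $e_\beta$, $f_\beta$ are Chevalley root vectors and
$x^{(m)}=x^m/m!$. We write $1_\lambda$ for the projection onto the
$\lambda$-weight space. The quantum analogues $E_a$, $F_a$, and the
$q$-Schur algebra $S_\A(\pi)$ over $\A=\Z[v,v^{-1}]$, are recalled in
\S\ref{B}.

The {\em height} of a pair $(a,c)$ is the height of $|a|+|c|$. We write
$(a',c')\prec(a,c)$ if either $(a',c')$ has smaller height than $(a,c)$,
or the two pairs are distinct, $|a'|=|a|$, $|c'|=|c|$, and $a'\ge a$,
$c'\ge c$ lexicographically. Each pair has finitely many predecessors.

\subsection{}\label{Ab}
Let $G$ be the simply connected split group whose roots are the coroots
of $\g$, with maximal torus $T$ and maximal unipotent subgroups $N^\pm$.
The characters of $T$ are the coweights $\gamma$ of $\g$, written
$t\mapsto t^\gamma$. Let $V_i$ be the $G$-module of highest weight
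$\omega_i^\vee$, with highest weight vector $u_i$ and contravariant form
normalized by $(u_i,u_i)=1$. For $\gamma=w\omega_i^\vee$ let $u_\gamma$
be the standard extremal vector of weight $\gamma$ (see \ref{Ca}), and put
$$
\Delta_\gamma(y)=(u_\gamma,yu_i)\quad(y\in N^-),\qquad
X_k=\Delta_{\gamma_k}.
$$
Every regular function on $N^-$ is uniquely a Laurent polynomial in the
{\em chamber minors} $X_1,\dots,X_N$. Hence the function
$$
\Phi_i(y,t,y')=(yu_i,\,t\,y'u_i)\qquad(y,y'\in N^-,\ t\in T)
$$
is a linear combination of monomials $X(y)^{m}\,t^\gamma\,X(y')^{m'}$
with $m,m'\in\Z^N$. Let $M_i$ be the finite set of triples
$(m,\gamma,m')$ which occur in it.

For $a\in\N^N$ define $L(a)\in\Z^N$ by
$L_k(a)=-\pair{a_1\beta_1+\dots+a_k\beta_k}{\gamma_k}$. For
$a,c\in\N^N$ and an integral weight $\lambda$, define
$\mu(a,\lambda,c)\in\h^*$ by
\begin{equation}\label{mu}
\pair{\mu(a,\lambda,c)}{\omega_i^\vee}=\max_{(m,\gamma,m')\in M_i}
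\bigl(m\cdot L(a)+\pair{\lambda}{\gamma}+m'\cdot L(c)\bigr).
\end{equation}

Our first result concerns the set of all dominant weights below a given
dominant weight $\nu$. We denote the corresponding algebras by $S(\nu)$
and $S_\Z(\nu)$, and put
$$
H_i=\pair{\nu}{\omega_i^\vee}-\omega_i^\vee,\qquad
d_i=\pair{\nu-w_0\nu}{\omega_i^\vee},\qquad
\binom{H}{b}=\prod_{i\in I}\binom{H_i}{b_i}.
$$

\subsection{}\label{Ac}
\begin{xthm}
The algebra $S(\nu)$ is the quotient of $U(\g)$ by the relations
\begin{equation}\label{rel}
H_i(H_i-1)\cdots(H_i-d_i)=0\qquad(i\in I).
\end{equation}
Its integral form $S_\Z(\nu)$ has a $\Z$-basis consisting of all
$f_a\binom{H}{b}e_c$, with $a,c\in\N^N$ and $b\in\N^I$, such that
\begin{equation}\label{ineq}
m\cdot L(a)+\Bigl\langle\nu-\sum_j b_j\alpha_j,\gamma\Bigr\rangle
+m'\cdot L(c)\le\pair{\nu}{\omega_i^\vee}
\end{equation}
for all $i\in I$ and all $(m,\gamma,m')\in M_i$.
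\end{xthm}

The presentation is a variant of those in \cite{Doty,DGS2}; the new
assertion is the basis. For $\sl_2$ and $\nu=d$ we have
$\Phi=t^{\omega^\vee}+X(y)\,t^{-\omega^\vee}X(y')$ and $L(a)=a$. The two
inequalities \eqref{ineq} are then $b\ge0$ and $a+b+c\le d$, and we
recover the presentation and the basis of \cite{DG1}.

Theorem \ref{Ac} will be deduced from the following one, which covers all
saturated sets and the quantum case.

\subsection{}\label{Ad}
\begin{xthm}
Each $\mu(a,\lambda,c)$ is a dominant integral weight. For any finite
saturated set $\pi$, the monomials
$$
F_a1_\lambda E_c\qquad\bigl(\mu(a,\lambda,c)\in\pi\bigr)
$$
form an $\A$-basis of $S_\A(\pi)$. If $\mu(a,\lambda,c)\notin\pi$, then
$F_a1_\lambda E_c$ is an $\A$-linear combination of basis monomials
$F_{a'}1_{\lambda'}E_{c'}$ with $(a',c')\prec(a,c)$. The same statements
hold over $\Z$ for the monomials $f_a1_\lambda e_c$ in $S_\Z(\pi)$.
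\end{xthm}

Thus the truncation is forced: a monomial is omitted if and only if it
reduces to lower ones. By base change the theorem holds in every
characteristic and at every root of unity.

\medskip\noindent{\bf Example.} For $\sl_3$ and $w_0=s_1s_2s_1$ we have
$X_1=y_{21}$, $X_2=y_{21}y_{32}-y_{31}$, $X_3=y_{31}$, so
$y_{32}=(X_2+X_3)/X_1$. Also $L(a)=(a_1,a_1+a_2,a_2+a_3)$. Write weights
as triples with sum zero, and put $x_+=\max(x,0)$. Then \eqref{mu} reads
\begin{align*}
\mu_1=\max\{&\lambda_1,\ \lambda_2+a_1+c_1,\ \lambda_3+a_2+a_3+c_2+c_3\},\\
\mu_3=\min\{&\lambda_3,\ \lambda_2-a_2-c_2-(a_3-a_1)_+-(c_3-c_1)_+,\\
&\lambda_1-a_1-a_2-c_1-c_2\}.
\end{align*}

In many cases the inequalities have a geometric meaning. Let $P(a)$ be
the Mirkovi\'c--Vilonen (MV) polytope with Lusztig datum $a$, lowest
vertex $0$ and highest vertex $|a|$; see \ref{Ba}.

\subsection{}\label{Ae}
\begin{xthm}
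Let $\nu$ be dominant and let $\lambda-\nu$ lie in the root lattice. If
$\mu(a,\lambda,c)\le\nu$, then
\begin{equation}\label{mink}
\lambda-P(a)-P(c)\subset\conv(W\nu).
\end{equation}
The converse holds for every $\nu$ in type $A$, and for
$\nu=d\varepsilon_1$ in types $B$, $C$, $D$. It fails for
$\g=\mathfrak{sp}_6$ and $\nu=(2,1,1)$.
\end{xthm}

Here $d\varepsilon_1$ is the highest weight of the $d$th tensor power of
the natural module. So the theorem applies to the symplectic and even
orthogonal Schur algebras of \cite{DGS1}.

Our last result determines when the inequalities can be replaced by a
bound on the total degree. We write $e_{ij}$ for the matrix units of
$\mathfrak{gl}_n$.

\subsection{}\label{Af}
\begin{xthm}
{\rm(a)} Fix $i_0$, and order the pairs $(i,j)\ne(i_0,i_0)$ in any way.
The ordered products of the elements $e_{ij}^{(m_{ij})}$ $(i\ne j)$ and
$\binom{e_{ii}}{m_{ii}}$ $(i\ne i_0)$ with $\sum m_{ij}\le d$ form a
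$\Z$-basis of $S_\Z(n,d)$.

{\rm(b)} Let $\g$ be simple, $\pi$ finite and saturated, and $d\ge1$. If
the PBW monomials of degree at most $d$ form a basis of $S(\pi)$, then
$\g=\sl_n$ and $S(\pi)$ is $S(\nu)$ for $\nu=d\omega_1$ or
$\nu=d\omega_{n-1}$.
\end{xthm}

Over $\Q$, part (a) was conjectured in \cite{DG2}, together with a
quantum analogue which we deduce in \ref{Gb}. The argument is short and
may be known to experts.

\section{Enveloping algebras}\label{B}
This section collects what we use from the theory of canonical bases.

\subsection{}\label{Ba}
Let $\UU$ be the quantized enveloping algebra of $\g$ over $\Q(v)$. Let
$E_a=E_{\beta_1}^{(a_1)}\cdots E_{\beta_N}^{(a_N)}$ be Lusztig's PBW
monomial, normalized as in \cite[\S3.1]{BZ2}. Put $F_a=\tau(E_a)$, where
$\tau$ is the antiautomorphism exchanging $E_i$ with $F_i$ and fixing
$K_i$. At $v=1$ these elements become $\pm e_a$ and $\pm f_a$. The
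canonical basis of $\UU^+$ consists of elements $\bb(a)$, $a\in\N^N$, with
\begin{equation}\label{tri}
\bb(a)\in E_a+\sum_{a'>a,\ |a'|=|a|}\A\,E_{a'}
\end{equation}
in the lexicographic order; see \cite[Proposition 3.2]{BZ2} and
\cite[\S4]{Kimura}.

One calls $a$ the {\em Lusztig datum} of $\bb(a)$. The same element has a
Lusztig datum for every reduced word, and we refer to these as the
coordinates of $a$ in the various words. The polytope $P(a)$ is the
convex hull of all partial sums $a_1\beta_1+\dots+a_k\beta_k$, formed in
all reduced words \cite{Kamnitzer}.

Let $l_j(a)$ be the first coordinate of $a$ in a word with
$\beta_1=\alpha_j$, and $r_j(a)$ the last coordinate in a word with
$\beta_N=\alpha_j$. By \cite[Propositions 3.3 and 3.6]{BZ2}, $l_j(a)$ is
the distance from $\bb(a)$ to the end of its $j$-string, and the
Kashiwara operators of index $j$ change this coordinate by $1$ and fix
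the others. The same holds for $\tau(\bb(a))\in\UU^-$ and $r_j(a)$. In
particular, $a=0$ if all $r_j(a)$ vanish.

\subsection{}\label{Bb}
Let $\dot\UU_\A$ be the integral form of the modified algebra. It has
the $\A$-basis $\{F_a1_\lambda E_c\}$. By definition $S_\A(\pi)$ is its
image in the endomorphism ring of the sum of the simple $\UU$-modules
with highest weights in $\pi$. The image of its specialization at $v=1$
is $S_\Z(\pi)$.

The canonical basis $\dot\BB$ of $\dot\UU_\A$ consists of elements
$\bb(a,\lambda,c)$, which agree with $\tau(\bb(a))1_\lambda\bb(c)$ modulo
monomials of smaller height and with the same left and right weights
\cite[25.2]{Lusztig}, \cite[\S3.1]{Kashiwara}. Together with \eqref{tri}
this gives, on inverting a unitriangular matrix,
\begin{equation}\label{tri2}
F_a1_\lambda E_c\in\bb(a,\lambda,c)+
\sum_{(a',c')\prec(a,c)}\ \sum_{\lambda'}\A\,\bb(a',\lambda',c').
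\end{equation}

The basis $\dot\BB$ is a disjoint union of {\em cells} $\dot\BB[\mu]$,
indexed by the dominant weights. The cell $\dot\BB[\mu]$ has
$(\dim V(\mu))^2$ elements, and they annihilate the simple module of
highest weight $\mu'$ unless $\mu\le\mu'$ \cite[29.1, 29.2]{Lusztig}.
Hence the cells with $\mu\notin\pi$ map to zero in $S_\A(\pi)$ and in
$S_\Z(\pi)$. By a dimension count the remaining cells map to a basis of
each; compare \cite{Doty}.

\subsection{}\label{Bc}
By \cite[Theorem 3.1.1]{Kashiwara}, the elements of $\dot\BB$ of right
weight $\zeta=\lambda-|c|$ form the crystal
$B(\infty)\otimes T_\zeta\otimes B(-\infty)$. In it $\bb(a,\lambda,c)$
has weight $\lambda-|a|$, and its outer factors are $\tau(\bb(a))$ and
$\bb(c)$. An element lies in $\dot\BB[\mu]$ exactly when its connected
component is the crystal of $V(\mu)$ \cite[27.2, 29.1]{Lusztig}.

The tensor product rule for $\tilde e_j$ compares
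$r_j(a)+\pair{\zeta-|a|}{\alpha_j^\vee}$ with
$l_j(c)-\pair{|c|}{\alpha_j^\vee}$. Thus, if we put
$$
n_j=r_j(a)+\pair{\lambda-|a|}{\alpha_j^\vee},
$$
then $\tilde e_j$ acts on the triple $(a,\lambda,c)$ as follows.
\begin{itemize}
\item[(i)] If $n_j\ge l_j(c)$, it lowers the coordinate $r_j(a)$ by $1$
and fixes $\lambda$ and $c$. The result is zero when $r_j(a)=0$.
\item[(ii)] If $n_j<l_j(c)$, it raises the coordinate $l_j(c)$ by $1$,
replaces $\lambda$ by $\lambda+\alpha_j$, and fixes $a$.
\end{itemize}

\section{The dual group}\label{C}

\subsection{}\label{Ca}
Let $x_j(\cdot)$, $y_j(\cdot)$ be the simple root subgroups of $G$, and
let $s\mapsto s^{\alpha_j}\in T$ be the simple coroots of $G$. For the
contravariant form, $x_j(s)$ is adjoint to $y_j(s)$ and the elements of
$T$ are self-adjoint. The elements $\bar s_j=x_j(-1)y_j(1)x_j(-1)$
satisfy the braid relations and so define lifts $\bar w$ of all
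$w\in W$. For $\gamma=w\omega_i^\vee$ we set $u_\gamma=\bar wu_i$; this
is a unit vector. It is fixed by $x_j(s)$ if
$\pair{\alpha_j}{\gamma}\ge0$ and by $y_j(s)$ if
$\pair{\alpha_j}{\gamma}\le0$. If $\pair{\alpha_j}{\gamma}=-1$, then
$x_j(s)u_\gamma=u_\gamma+su_{s_j\gamma}$.

The elements $x_j(q)$ and $y_k(p)$ commute for $j\ne k$, while
\begin{equation}\label{sl2}
x_j(q)\,y_j(p)=y_j(p/D)\,D^{\alpha_j}\,x_j(q/D),\qquad D=1+pq.
\end{equation}
Finally, $\Delta_{s_j\omega_j^\vee}$ is the additive character of $N^-$
which takes the value $\delta_{jk}\,p$ at $y_k(p)$.

\subsection{}\label{Cb}
Let $K=\R(z^{1/n_0})$, where $n_0$ is the index of the root lattice in
the weight lattice. An element of $K$ is {\em positive} if it is positive
for all large real $z$, and its {\em degree} is its order of growth as
$z\to\infty$. We call $y\in N^-(K)$ positive if
$y=y_{i_1}(p_1)\cdots y_{i_N}(p_N)$ with all $p_k>0$. A positive $y$ is a
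{\em lift} of $a\in\N^N$ if
$$
\deg X_k(y)=L_k(a)\qquad(1\le k\le N).
$$
The following facts are due to Berenstein and Zelevinsky.

\subsection{}\label{Cc}
\begin{xprop}
{\rm(a)} The chamber minors map the open subset of $N^-$ on which none of
them vanishes isomorphically onto the torus $\mathbb G_m^N$.

{\rm(b)} Positivity of $y$ does not depend on the reduced word, and it is
equivalent to positivity of all the $X_k(y)$.

{\rm(c)} If $y$ lifts $a$ for one reduced word, then for every reduced
word it lifts the coordinates of $a$ in that word. Moreover, for
$\gamma=w_k\omega_i^\vee$ in any word, we have
$$
\deg\Delta_\gamma(y)=-\pair{a_1\beta_1+\dots+a_k\beta_k}{\gamma}
=\max_{x\in-P(a)}\pair{x}{\gamma}.
$$
\end{xprop}

Parts (a) and (b) are the transposes of the Chamber Ansatz and of the
criterion for total positivity \cite[Theorems 1.4 and 1.5]{BZ1}. They
pass from $\R$ to $K$ by evaluation at large $z$. For (c), the Chamber
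Ansatz expresses the factorization parameters of the twist of $y$ as
monomials in the $X_k(y)$, and for a lift of $a$ these monomials have
degrees $-a_k$. By \cite[Theorem 5.2]{BZ2} the negatives of these degrees
transform like Lusztig data under a change of word. In the language of
\cite[\S\S2, 3, 7]{Kamnitzer}, the numbers $-\deg\Delta_\gamma(y)$ are
the BZ datum of $P(a)$.

Note that (b) implies $\Delta_\gamma(y)>0$ for every extremal $\gamma$,
and that (c) implies $\deg\Delta_{s_j\omega_j^\vee}(y)=l_j(a)$.

\section{Identification of the cells}\label{D}
In this section we prove that \eqref{mu} computes the cell of
$\bb(a,\lambda,c)$. A {\em lift} of $(a,\lambda,c)$ is a triple
$(y,t,y')$ in which $y$ lifts $a$, $y'$ lifts $c$, and $t\in T(K)$
satisfies $t^\gamma>0$ and $\deg t^\gamma=\pair{\lambda}{\gamma}$ for all
$\gamma$.

\subsection{}\label{Da}
\begin{xlem}
Let $(y,t,y')$ lift $(a,\lambda,c)$, and suppose that
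$\tilde e_j(a,\lambda,c)$ is not zero. Then $\tilde e_j(a,\lambda,c)$ has
a lift at which every $\Phi_i$ takes the same value as at $(y,t,y')$.
\end{xlem}

\begin{pf}
Put $p=\Delta_{s_j\omega_j^\vee}(y')$, so that $p>0$ and $\deg p=l_j(c)$.
Let $q\in K$ be positive, to be chosen below, and put $D=1+pq$. The
element $y'y_j(-p)$ lies in the unipotent radical of the $j$th lower
minimal parabolic subgroup, which is normalized by $x_j(q)$. So by
\eqref{sl2} there is $\tilde y'\in N^-(K)$ with
$$
x_j(q)\,y'=D^{\alpha_j}\,\tilde y'\,x_j(q/D).
$$
Set $\tilde t=tD^{\alpha_j}$ and $\tilde y=y_j(-t^{\alpha_j^\vee}q)\,y$.
Then $\tilde t\,\tilde y'u_i=t\,x_j(q)y'u_i$, and therefore
$$
\Phi_i(\tilde y,\tilde t,\tilde y')
=\bigl(yu_i,\ x_j(-t^{\alpha_j^\vee}q)\,t\,x_j(q)\,y'u_i\bigr)
=\Phi_i(y,t,y').
$$
It remains to choose $q$ so that the new triple is a lift of
$\tilde e_j(a,\lambda,c)$.

For $\tilde y'$ we use a word with $\beta_1=\alpha_j$. Then
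$w_k^{-1}\alpha_j<0$ for all $k\ge1$, so $\pair{\alpha_j}{\gamma_k}\le0$
and $y_j(q)$ fixes $u_{\gamma_k}$. From
$\tilde y'u_i=D^{-\alpha_j}x_j(q)y'u_i$ we get
$$
X_k(\tilde y')=D^{-\pair{\alpha_j}{\gamma_k}}X_k(y')\qquad(1\le k\le N).
$$
So $\tilde y'$ is positive by \ref{Cc}(b). If $\delta=\deg D$ is an
integer, then $\tilde y'$ lifts the datum obtained from $c$ by adding
$\delta$ to its first coordinate $l_j(c)$. Likewise $\tilde t$ lifts
$\lambda+\delta\alpha_j$.

For $\tilde y$ we use a word with $\beta_N=\alpha_j$. For $k<N$ we have
$w_k^{-1}\alpha_j>0$, so $x_j(\cdot)$ fixes $u_{\gamma_k}$ and
$X_k(\tilde y)=X_k(y)$. Since $\pair{\alpha_j}{\gamma_N}=-1$, we also have
$$
X_N(\tilde y)=X_N(y)\,(1-q/\xi),\qquad
\xi=\frac{X_N(y)}{t^{\alpha_j^\vee}\,\Delta_{s_j\gamma_N}(y)}>0.
$$
Now $s_j\gamma_N=\gamma_N+\alpha_j^\vee=w_{N-1}\omega_{i_N}^\vee$, so by
\ref{Cc}(c)
$$
\deg\xi=-\pair{|a|}{\gamma_N}-\pair{\lambda}{\alpha_j^\vee}
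+\pair{|a|-r_j(a)\alpha_j}{\gamma_N+\alpha_j^\vee}=-n_j.
$$
Observe that the last coordinate $r_j(a)$ occurs in $L_N(a)$ with
coefficient $1$, and in no other $L_k(a)$.

In case (i) of \ref{Bc} take $q=(1-z^{-1})\xi$. Then
$X_N(\tilde y)=z^{-1}X_N(y)$, so $\tilde y$ lifts $a$ with $r_j(a)$
lowered by $1$. Also $\deg(pq)=l_j(c)-n_j\le0$, so $\delta=0$.

In case (ii) take $q=\kappa z/p$ with $\kappa$ a positive real number.
Then $\delta=1$. Since $\deg q=1-l_j(c)\le-n_j=\deg\xi$, we can take
$\kappa$ so small that $q/\xi<1/2$. Then $1-q/\xi$ is positive of degree
$0$, so $\tilde y$ lifts $a$. In both cases the new triple is as required.
\end{pf}

\subsection{}\label{Db}
\begin{xlem}
Suppose that every $\tilde e_j$ annihilates $(a,\lambda,c)$. Then $a=0$,
and $\deg\Phi_i=\pair{\lambda}{\omega_i^\vee}$ at every lift $(y,t,y')$.
\end{xlem}

\begin{pf}
By \ref{Bc} we have $r_j(a)=0$ and $n_j\ge l_j(c)$ for all $j$. Hence
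$a=0$ and $l_j(c)\le\pair{\lambda}{\alpha_j^\vee}$.

Write $y'=\prod_k y_{i_k}(p_k)$ with $p_k>0$. The sum of the $p_k$ with
$i_k=j$ is $\Delta_{s_j\omega_j^\vee}(y')$, so each of them has degree at
most $l_j(c)$. Since $ty_j(p)t^{-1}=y_j(p/t^{\alpha_j^\vee})$, the element
$ty't^{-1}$ is a product of factors $y_j(p)$ with $p>0$ and $\deg p\le0$.
The same is true of $y$, because $a=0$. So the adjoint $y^*$ of $y$ is a
product of factors $x_j(q)$ with $q>0$ and $\deg q\le0$, and
$$
\Phi_i(y,t,y')=t^{\omega_i^\vee}\,\bigl(u_i,\ y^*\,(ty't^{-1})\,u_i\bigr).
$$
Move each factor $x_j(q)$ to the right by means of \eqref{sl2}. At every
step $D$ is positive of degree $0$, so all parameters stay positive of
degree at most $0$. We arrive at $y^*ty't^{-1}\in N^-t'N^+$, where $t'$ is
a product of elements $D^{\alpha_j}$ with $\deg D=0$. Thus
$\Phi_i=(tt')^{\omega_i^\vee}$, which has degree
$\pair{\lambda}{\omega_i^\vee}$.
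\end{pf}

\subsection{}\label{Dc}
\begin{xthm}
The element $\bb(a,\lambda,c)$ lies in the cell $\dot\BB[\mu]$ with
$\mu=\mu(a,\lambda,c)$. At every lift of $(a,\lambda,c)$ we have
$\deg\Phi_i=\pair{\mu}{\omega_i^\vee}$.
\end{xthm}

\begin{pf}
Let $\mu$ be the weight with $\bb(a,\lambda,c)\in\dot\BB[\mu]$. A finite
sequence of operators $\tilde e_j$ carries $(a,\lambda,c)$ to a highest
weight element, of weight $\mu$. By Lemma \ref{Db} that element has the
form $(0,\mu,c')$. By Lemma \ref{Da}, any lift of $(a,\lambda,c)$ can be
carried along to a lift of $(0,\mu,c')$ without changing the values of
the $\Phi_i$. So $\deg\Phi_i=\pair{\mu}{\omega_i^\vee}$ at every lift, by
Lemma \ref{Db}.

By \ref{Cc}(a),(b) there is a lift with
$$
X_k(y)=\eta_kz^{L_k(a)},\qquad
t^{\omega_j^\vee}=\theta_jz^{\pair{\lambda}{\omega_j^\vee}},\qquad
X_k(y')=\eta'_kz^{L_k(c)}
$$
for any positive real numbers $\eta_k,\theta_j,\eta'_k$. Let $\rho$ be
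the maximum in \eqref{mu}. At this lift $\Phi_i$ involves no power of $z$
higher than $z^\rho$, and the coefficient of $z^\rho$ is a nonzero Laurent
polynomial in $\eta,\theta,\eta'$. For a generic choice, therefore,
$\deg\Phi_i=\rho$. Hence $\mu=\mu(a,\lambda,c)$.
\end{pf}

\section{Integral reduction}\label{E}

\subsection{}\label{Ea}
We prove Theorem \ref{Ad}. Its first assertion follows from Theorem
\ref{Dc}. By that theorem and \ref{Bb}, the image of $\bb(a,\lambda,c)$
in $S_\A(\pi)$ is zero if $\mu(a,\lambda,c)\notin\pi$, and the remaining
images form an $\A$-basis.

Read \eqref{tri2} in $S_\A(\pi)$ and discard the zero terms. The
monomials with $\mu(a,\lambda,c)\in\pi$ are then related to that basis by
a finite matrix which is unitriangular for $\prec$. So they form a basis
too. If $\mu(a,\lambda,c)\notin\pi$, the leading term of \eqref{tri2}
vanishes. Each remaining term $\bb(a',\lambda',c')$ is a combination of
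basis monomials whose pairs equal or precede $(a',c')$, and so precede
$(a,c)$. The same argument applies at $v=1$.

\subsection{}\label{Eb}
Next we prove the basis assertion of Theorem \ref{Ac}. For $b\in\N^I$ put
$\nu(b)=\nu-\sum b_j\alpha_j$. Every $\lambda$ with $1_\lambda\ne0$ in
$S(\nu)$ has this form. Since $\mu(a,\lambda,c)-\lambda$ lies in the root
lattice, the inequalities \eqref{ineq} are equivalent to
$\mu(a,\nu(b),c)\le\nu$. So by Theorem \ref{Ad} the elements
$f_a1_{\nu(b)}e_c$ satisfying \eqref{ineq} form a $\Z$-basis of
$S_\Z(\nu)$.

Now $H_i$ acts by $b_i$ on the weight space $\nu(b)$. Hence
$$
f_a\binom{H}{b}e_c=f_a1_{\nu(b)}e_c+\sum_{b'}
\Bigl(\prod_i\binom{b'_i}{b_i}\Bigr)f_a1_{\nu(b')}e_c,
$$
where the sum is over $b'\ne b$ with $b'_i\ge b_i$ for all $i$. Each
monomial in the sum either belongs to the basis, with the same $(a,c)$
and a larger $b'$, or reduces to basis monomials with pairs preceding
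$(a,c)$. So the transition matrix is integral and unitriangular, and the
assertion follows.

\subsection{}\label{Ec}
For completeness we also prove the presentation in Theorem \ref{Ac}. The
weights $\lambda$ of $V(\mu)$, for $\mu\le\nu$, satisfy
$w_0\nu\le\lambda\le\nu$. So the relations \eqref{rel} hold in $S(\nu)$.

Let $B$ be the quotient of $U(\g)$ by these relations. Under left
multiplication by $\h$, it is a direct sum of finitely many weight
spaces, and their weights satisfy $\lambda\le\nu$. Root vectors shift
weights, so they are nilpotent in $B$. The image of $U(\h)$ is
finite-dimensional, and so by the PBW theorem $B$ is finite-dimensional.
By Weyl's theorem $B$ is then a product of algebras $\End V(\mu)$ for
distinct $\mu$, and each such $\mu$ satisfies $\mu\le\nu$. Thus the
surjection $B\to S(\nu)$ is an isomorphism.

\section{Polytopes}\label{F}
In this section we prove Theorem \ref{Ae}. Put
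$$
\Sigma=\lambda-P(a)-P(c),\qquad \mu=\mu(a,\lambda,c),\qquad
\sigma_i=\max_{w\in W}\ \max_{x\in\Sigma}\pair{x}{w\omega_i^\vee}.
$$
Condition \eqref{mink} says that $\sigma_i\le\pair{\nu}{\omega_i^\vee}$
for all $i$.

\subsection{}\label{Fa}
\begin{xlem}
We have $\sigma_i\le\pair{\mu}{\omega_i^\vee}$. Equality holds if
$\omega_i^\vee$ is minuscule, and also if $\g$ has type $B_n$ and
$\omega_i^\vee=\varepsilon_1+\dots+\varepsilon_n$.
\end{xlem}

\begin{pf}
The weight spaces of $V_i$ are mutually orthogonal, so $\Phi_i$ is a sum
of terms indexed by the weights $\gamma$ of $V_i$. The term of index
$\gamma$ consists of the monomials containing $t^\gamma$. For extremal
$\gamma$ it equals $\Delta_\gamma(y)\,t^\gamma\Delta_\gamma(y')$, and by
\ref{Cc}(c) its degree at a lift is $\max_{x\in\Sigma}\pair{x}{\gamma}$.
This cannot exceed the maximum in \eqref{mu}, which proves the
inequality. In the minuscule case there are no other terms, so
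$\deg\Phi_i\le\sigma_i$, and equality follows from Theorem \ref{Dc}.

In the remaining case $G=\mathrm{Sp}_{2n}$ and $V_i$ is the submodule of
$\bigwedge^nK^{2n}$ generated by the wedge of the first $n$ basis
vectors. The vector $yu_i$ is the wedge of the columns of a matrix
$\left(\begin{smallmatrix}1\\ S\end{smallmatrix}\right)$ with $S$
symmetric. Left multiplication by $y_j(p)$ changes $S$ by a congruence if
$j<n$, and adds $p$ to its last diagonal entry if $j=n$. So for positive
$y$ the matrix $S$ is positive semidefinite over $K$. Let $S'$ correspond
to $y'$. Expanding in the standard orthonormal basis of the exterior
power gives
$$
\Phi_i=\sum_{|J|=|J'|}t^{\omega_i^\vee-\varepsilon_J-\varepsilon_{J'}}
\det S_{J,J'}\,\det S'_{J,J'},\qquad
\varepsilon_J=\sum_{j\in J}\varepsilon_j .
$$
The terms with $J=J'$ are the extremal ones. The Cauchy--Schwarz
inequality gives $(\det S_{J,J'})^2\le\det S_{J,J}\det S_{J',J'}$, and
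likewise for $S'$. So the degree of the $(J,J')$ term is at most the mean
of the degrees of the $(J,J)$ and $(J',J')$ terms. Again
$\deg\Phi_i\le\sigma_i$.
\end{pf}

\subsection{}\label{Fb}
The first assertion of Theorem \ref{Ae} follows from the inequality in
the lemma. In type $A$ every fundamental coweight is minuscule, which
gives the converse.

Let $\nu=d\varepsilon_1$ in type $B_n$, $C_n$ or $D_n$. Since $\mu$ is
dominant and $\mu-\nu$ lies in the root lattice, the condition
$\mu\le\nu$ is equivalent to $\sum|\mu_j|\le d$. This is the single
inequality $\pair{\mu}{\omega_n^\vee}\le\pair{\nu}{\omega_n^\vee}$ in
types $B_n$ and $C_n$. In type $D_n$ it is the pair of such inequalities
for $\omega_{n-1}^\vee$ and $\omega_n^\vee$. The lemma gives equality for
all of these coweights, so the converse holds here too.

Finally let $\g=\mathfrak{sp}_6$ and $\nu=(2,1,1)$. Consider the monomial
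$$
f_{\alpha_1}^{(2)}\,1_\lambda\,e_{\alpha_2}^{(2)},\qquad
\lambda=(1,0,-1),\quad \alpha_1=(1,-1,0),\quad\alpha_2=(0,1,-1).
$$
Its two MV polytopes are segments. So $\Sigma$ is the parallelogram with
vertices $\pm(1,0,-1)$ and $\pm(1,-2,1)$, which lies in $\conv(W\nu)$.

The monomial maps the weight $(1,-2,1)$ to the weight $(-1,2,-1)$. If it
were nonzero in $S(\nu)$, both would be weights of one simple
$\mathfrak{gl}_3$-constituent of some $V(\mu')$ with $\mu'\le\nu$. The
highest weight $(x_1,x_2,x_3)$ of that constituent would have $x_1\ge2$
and $x_3\le-2$. But $|x_1|+|x_3|\le3$ throughout $\conv(W\nu)$. So the
monomial is zero in $S(\nu)$, and by Theorem \ref{Ad} its weight $\mu$
does not satisfy $\mu\le\nu$. This completes the proof of Theorem
\ref{Ae}.

\medskip\noindent{\bf Remark.} For $S(n,d)$, condition \eqref{mink} says
that all coordinates are nonnegative on $\Sigma$. Choose a convex order
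in which $\varepsilon_j-\varepsilon_k$ precedes
$\varepsilon_i-\varepsilon_j$ whenever $i<j<k$. By \ref{Cc}(c) the
condition becomes $\lambda_j\ge\sum_{k>j}(a_{jk}+c_{jk})$ for all $j$. Up
to conventions this is the content condition of \cite{DG2}.

\section{Truncation by degree}\label{G}

\subsection{}\label{Ga}
We prove Theorem \ref{Af}(a). The ring $S_\Z(n,d)$ consists of the
symmetric tensors in $M_n(\Z)^{\otimes d}$ \cite{Green}. The identity
matrix, together with the $e_{ij}$ for $(i,j)\ne(i_0,i_0)$, is a
$\Z$-basis of $M_n(\Z)$. So $S_\Z(n,d)$ has a basis of orbit sums
$\xi_m$, indexed by the arrays $m=(m_{ij})$ with $k=\sum m_{ij}\le d$.
Here $\xi_m$ is the sum of all distinct tensors having $m_{ij}$ factors
equal to $e_{ij}$ and $d-k$ factors equal to $1$.

On tensor space, $e_{ij}^{(s)}$ acts as the sum of all ways of placing
$e_{ij}$ in $s$ positions, and $\binom{e_{ii}}{s}$ acts as the
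corresponding sum for $e_{ii}$. Expand the ordered product with exponents
$m$. The terms in which the chosen sets of positions are disjoint add up
to $\xi_m$. Every other term has fewer than $k$ factors different from
$1$. The sum of those terms is symmetric, so it is an integral
combination of the $\xi_{m'}$ with $\sum m'_{ij}<k$. The transition matrix
is therefore unitriangular, which proves (a).

\subsection{}\label{Gb}
Over $\Q$ we may replace divided powers and binomials in (a) by ordinary
powers, which gives the classical conjecture of \cite{DG2}. The quantum
conjecture concerns the monomials of degree at most $d$ formed from
positive root vectors, the $K_i$ with $i\ne i_0$, and negative root
vectors, in that order. It asserts that they are a basis of the $q$-Schur
algebra over $\Q(v)$. Replacing each $K_i$ by $(K_i-1)/(v-1)$ does not
change their span. The new monomials act on tensor space by matrices
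which are regular at $v=1$ and specialize, up to sign, to the classical
basis. So they are linearly independent, and their number is the
dimension of the algebra.

\subsection{}\label{Gc}
We prove Theorem \ref{Af}(b). The hypothesis gives an isomorphism of
modules for the adjoint action
\begin{equation}\label{ad}
\bigoplus_{k\le d}\operatorname{Sym}^k\g\ \simeq\
\bigoplus_{\mu\in\pi}V(\mu)\otimes V(\mu^*),\qquad \mu^*=-w_0\mu.
\end{equation}
Let $\theta$ be the highest root. The weight $d\theta$ occurs on the left
and dominates all weights there. So $\mu+\mu^*=d\theta$ for some
$\mu\in\pi$. In rank $1$ this gives $\mu=d\omega_1$.

In higher rank choose $j$ with $\pair{\theta}{\alpha_j^\vee}>0$. Then
$\pair{d\theta-\alpha_j}{\theta^\vee}=2d-1$, while every weight of $\g$
other than $\theta$ has pairing at most $1$ with $\theta^\vee$. So the
weight space $d\theta-\alpha_j$ on the left of \eqref{ad} is spanned by
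$e_\theta^{d-1}e_{\theta-\alpha_j}$. The multiplicity of this weight in
$V(\mu)\otimes V(\mu^*)$ is the number of nonzero integers among
$\pair{\mu}{\alpha_j^\vee}$ and $\pair{\mu^*}{\alpha_j^\vee}$. Hence
exactly one of them is nonzero, and so $-w_0\alpha_j\ne\alpha_j$.

Outside type $A$ the index $j$ is unique, and is therefore fixed by
$-w_0$. So $\g=\sl_n$ and $\theta=\omega_1+\omega_{n-1}$, and what we have
shown forces $\mu=d\omega_1$ or $\mu=d\omega_{n-1}$. Since $\pi$ is
saturated, $S(\pi)$ maps onto $S(\mu)$. Both algebras have dimension
$\binom{n^2-1+d}{d}$, so they coincide. This completes the proof.

\end{document}
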